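# Exact Student-t Inference on Market (Non-)Efficiency and Nonlinear Dependence under Skewed Heavy Tails and Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibragimov, Pedersen and Skrobotov (2020) test hypotheses on autocovariances and autocorrelations of powers of returns with a $t$-statistic in group estimators. Their theorem bounds the size at small levels, for stationary data whose estimators are asymptotically normal.

We reweight the groups so that the $t$-statistic has exactly Student's distribution in the limit, whether the estimators are asymptotically normal or skewed stable. Scale, skewness and tail index may change within the sample. For GARCH(1,1) processes the result covers every tail index at which the tested measure exists. The rate of the estimator is preserved, and no local power is lost in the root-$T$ Gaussian case. We also show that the original test fails in this wider range, and that moment conditions alone cannot support such an extension.

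## 1 Introduction

Three regularities of asset returns $R_t$ frame our problem (Cont, 2001):

(i) returns are close to uncorrelated;

(ii) their magnitudes are positively correlated over long horizons;

(iii) their distributions are asymmetric and have power tails, with an index $\zeta$ that often lies between 2 and 4.

The third property makes the first two hard to test. Ibragimov, Pedersen and Skrobotov (2020) [IPS, henceforth] measure (i) by the covariance $\gamma'$ or correlation $\rho'$ of $R_t$ and $|R_{t-h}|^s\operatorname{sign}(R_{t-h})$. They measure (ii) by the autocovariance $\gamma_{|R|^p}$ or autocorrelation $\rho_{|R|^p}$ of $|R_t|^p$. Following Ibragimov and Müller (2010), they estimate the measure on $q$ consecutive groups and apply Student's test to the $q$ estimates. Their Theorem 2.1 shows that this test is asymptotically conservative at levels up to $0.083$, under stationarity, $\beta$-mixing and moment conditions that give Gaussian limits.

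With heavier tails the limits are stable (Davis and Mikosch, 1998; Mikosch and Stărică, 2000). Symmetric stable limits cause no difficulty, as IPS and Pedersen (2020) observe. In general, however, the limits are skewed.

Our main result, Theorem 2.1 below, removes this obstacle. We construct $q$ group estimators whose joint limit is spherically symmetric for every stable index in $(1,2]$ and every skewness. Student's critical values are then asymptotically exact at all levels. For GARCH(1,1) processes the admissible tail indices are as follows.

| Measure | Theorem 2.1 of IPS | This paper |
|---|---|---|
| $\gamma_{\lvert R\rvert^p},\ \rho_{\lvert R\rvert^p}$ | $\zeta>4p$ | $\zeta>2p$ |
| $\gamma'$ | $\zeta>2(1+s)$ | $\zeta>1+s$ |
| $\rho'$ | $\zeta>2(1+s)$ | $\zeta>2\max(1,s)$ |

The last column is the whole range in which each measure exists. It includes the autocorrelations of returns and of absolute returns for all $\zeta>2$.

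The closest alternative is self-normalized subsampling (Kokoszka and Wolf, 2004; Bai, Taqqu and Zhang, 2016; Frederiksen, Matsui and Pedersen, 2026). It handles skewed stable limits by estimating the null distribution, and relies on short stretches of the sample having the same limit law as the whole. Bootstrap methods for i.i.d. data are given by Cavaliere, Georgiev and Taylor (2013) and Cornea-Madeira and Davidson (2015). Our statistic is asymptotically pivotal, and remains so when scale, skewness and tail index vary over time.

The construction draws on several earlier ideas. Zolotarev (1986, Ch. 4) removes skewness by linear combinations of stable variables, Nasari (2016) reduces it by random weights under finite third moments, and Müller (2020) treats the largest observations separately. Stable multipliers were introduced by Dehling, Denker and Woyczynski (1990) and applied to GARCH processes by Taberner-Ortiz and Denker (2026). Those multipliers have heavier tails than the data, and so reduce the rate of convergence.

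Section 2 contains the limit theory and the new test. Section 3 examines the unweighted test and the need for our assumptions. Section 4 concludes. Proofs are in the Appendix.

## 2 Inference on dependence measures under skewed heavy tails

### 2.1 Measures for transformed returns

Fix a lag $h\ge1$. The parameter $\beta$ is the covariance or the correlation of $f(R_t)$ and $g(R_{t-h})$, where either

- $f(x)=g(x)=|x|^p$, and we put $d=2p$; or
- $f(x)=x$ and $g(x)=|x|^s\operatorname{sign}(x)$, and we put $d=1+s$.

Write $F_t=f(R_t)-Ef(R_t)$ and $G_t=g(R_t)-Eg(R_t)$. Let $\hat\beta^{(n)}$ be the usual mean-corrected sample version of $\beta$, computed from $R_1,\dots,R_n$.

For $y\in\mathbb R^q$, $q\ge2$, let $t(y)=\sqrt q\,\bar y/s_y$ be the $t$-statistic in the coordinates of $y$. To test $H_0:\beta=\beta_0$, IPS use $t_\beta=t(\hat\beta-\beta_0\mathbf 1)$. Here $\hat\beta=(\hat\beta_1,\dots,\hat\beta_q)'$ collects the estimates from $q$ consecutive groups of equal length, and $\mathbf 1$ is the vector of ones. We write $T_{q-1}$ for a Student variable with $q-1$ degrees of freedom and $\mathrm{cv}(q,\tilde\alpha)$ for its two-sided critical value at level $\tilde\alpha$.

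**Example 2.1.** Throughout, a GARCH(1,1) process is the stationary solution of
$$R_t=\sigma_tZ_t,\qquad \sigma_{t+1}^2=\omega+A_t\sigma_t^2,\qquad A_t=\alpha_1Z_t^2+\beta_1,$$
with $\omega,\alpha_1>0$ and $\beta_1\ge0$. The $Z_t$ are i.i.d. with mean zero, unit variance and a density that is positive near zero. They need not be symmetric. We assume $EA_t^{\zeta/2}=1$ and $E|Z_t|^{\zeta+\delta}<\infty$ for some $\zeta,\delta>0$. Then $P(\sigma_t>x)\sim cx^{-\zeta}$ with $c>0$ (Goldie, 1991), and $(\sigma_t,Z_t)$ is mixing at a geometric rate (Francq and Zakoïan, 2006, Thm. 3).

### 2.2 Limit theory for sample and block estimators

The limits we consider are the mean-zero stable laws,
$$Ee^{\mathrm ivL}=e^{\Psi(v)},\qquad \Psi(v)=-\lambda|v|^\kappa\{1-\mathrm i\psi\operatorname{sign}(v)\},\tag{1}$$
with $\lambda>0$, $\kappa\in(1,2]$ and $|\psi|\le|\tan(\pi\kappa/2)|$. The law is normal if $\kappa=2$. It is *totally skewed* if $\kappa<2$ and $|\psi|=|\tan(\pi\kappa/2)|$.

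**Assumption 1.** The process $(R_t)$ is strictly stationary. There are $\epsilon>0$, $r>1$, mean-zero variables $Y_t=Y(R_{t-h},\dots,R_t)$ with partial sums $S_n$, and a sequence $a_n$, regularly varying with index $1/\kappa$, such that:

(a) the strong mixing coefficients satisfy $\alpha(j)=O(j^{-\epsilon})$;

(b) $S_n/a_n$ is bounded in $L^r$ and converges in distribution to the law (1);

(c) $P\big(|\hat\beta^{(n)}-\beta-S_n/n|>n^{-\epsilon}a_n/n\big)=O(n^{-\epsilon})$.

Under strong mixing, normalized sums can have only stable limits (Ibragimov and Linnik, 1971, Thm. 18.1.1). The substance of (b) is therefore that a nondegenerate limit exists.

**Lemma 2.1.** *Assumption 1 holds in each of the following cases.*

*(i) The process is stationary and, for some $\delta>0$, $\sum_j\alpha(j)^{\delta/(2+\delta)}<\infty$. The variables $F_t$, $G_t$, $F_tG_{t-h}$, and also $F_t^2$, $G_t^2$ if $\beta$ is a nonzero correlation, lie in $L^{2+\delta}$. The asymptotic variance of $\hat\beta^{(n)}$ is positive. Here $\kappa=2$ and $a_n=\sqrt n$.*

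*(ii) The process is GARCH(1,1), with $\zeta$ as in the last column of the table. Here $\kappa=\min(2,\zeta/d)$, and $a_n$ equals $n^{d/\zeta}$, $\sqrt{n\log n}$ or $\sqrt n$ according as $\zeta<2d$, $\zeta=2d$ or $\zeta>2d$. If $\beta=\gamma_{|R|^p}$ and $\zeta<4p$, the limit is totally skewed.*

Case (i) is the setting of IPS, where positivity of the variance is implicit. Limits of the kinds in (ii) are known; see Mikosch and Stărică (2000), Matsui, Mikosch and Wintenberger (2025) and, for the boundary case, Matsui and Mikosch (2025). We give a proof because we also need nondegeneracy and the bounds in (b) and (c).

Now divide a sample of size $T$ into $m$ consecutive blocks of length $n=\lfloor T/m\rfloor$, where
$$m\to\infty,\qquad \log m=o(\log T).\tag{2}$$
Let $\hat b_i$ be the estimate of $\beta$ from block $i$. Let $\bar b$ be the average of these estimates and put $\Delta_i=\hat b_i-\bar b$. The next assumption does not involve stationarity.

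**Assumption 2.** There are constants $c_T>0$ and, for each $T$, independent mean-zero variables $\xi_1,\dots,\xi_m$, possibly on an extended probability space, such that:

(a) $\sum_i|c_T(\hat b_i-\beta)/m-\xi_i|\to_p0$;

(b) $\max_iE|\xi_i|\to0$, and $\sum_i\xi_i$ is bounded in $L^1$ and converges in distribution to a law (1).

We also need an estimator of $\kappa$. One choice, in the spirit of Meerschaert and Scheffler (1998), is
$$\frac1{\hat\kappa}=1-\frac{\log(\|\Delta\|_1/\|\Delta\|_2)}{\log m},\tag{3}$$
with $\hat\kappa=2$ if $\Delta=0$. Since the $\Delta_i$ sum to zero, $\hat\kappa\in(1,2]$.

The following model allows heterogeneity. Finitely many processes $(R_t^{(\nu)})$, called regimes, are jointly stationary and jointly satisfy Assumption 1(a). Each satisfies Assumption 1 with the same $\beta$, but with its own $\kappa_\nu$, $\Psi_\nu$ and $a_n^{(\nu)}$. The observations in block $i$ are
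$$\tau_iR_t^{(\nu_i)}.\tag{4}$$
The labels $\nu_i$ and scales $\tau_i$ are nonrandom and may depend on $T$. For some constant $C$, we require that $1/C\le\tau_i\le C$ and that each regime occupies at least $m/C$ blocks. If $\beta$ is a nonzero covariance we take $\tau_i=1$, so that $\beta$ is common to all blocks. No ordering or smoothness is imposed. The stationary case has one regime and $\tau_i=1$.

**Lemma 2.2.** *Consider model (4) under (2). Put $\kappa=\min_\nu\kappa_\nu$, $a_T=\max_\nu a_T^{(\nu)}$ and $c_T=T/a_T$. Every subsequence of sample sizes has a further subsequence along which Assumption 2 holds with index $\kappa$. Moreover, the estimator (3) satisfies $\hat\kappa\to_p\kappa$.*

### 2.3 Robust inference with reweighted groups

Fix $\eta\in(0,1/2)$. Let $N$ be standard normal in $\mathbb R^q$. Independently of $N$, let
$$D=\begin{cases}(1-\eta)^{-1/\kappa}&\text{with probability }1-\eta,\\ -\eta^{-1/\kappa}&\text{with probability }\eta.\end{cases}$$
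Then $E[|D|^\kappa\operatorname{sign}D]=0$, whereas $ED>0$ because $\kappa>1$. Define
$$W(\kappa)=\sqrt{q\pi/2}\;\frac{D}{ED}\,\operatorname{sign}(\mathbf 1'N)\,N .$$
We have $E[\operatorname{sign}(\mathbf 1'N)N]=\sqrt{2/(q\pi)}\,\mathbf 1$, and $|u'N|$ has the law of $\|u\|_2|N_1|$. Hence, for all $u\in\mathbb R^q$,
$$EW=\mathbf 1,\qquad E\big[|u'W|^\kappa\operatorname{sign}(u'W)\big]=0,\qquad E|u'W|^\kappa=w_\kappa\|u\|_2^\kappa,\tag{5}$$
with a constant $w_\kappa>0$. The first identity preserves the parameter, the second removes skewness, and the third gives spherical symmetry.

The test has three steps.

1. Let $\mathcal K$ index the $k=\lceil\sqrt m\rceil$ blocks with the largest $|\Delta_i|$, with ties broken by position.
2. Given the data, draw independent vectors $V_1,\dots,V_m$. For $i\in\mathcal K$, $V_i$ has the law of $W(\hat\kappa)$. For $i\notin\mathcal K$, $V_i$ is $q$ times a uniformly chosen coordinate vector.
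3. Compute
$$\tilde\beta=\bar b\,\mathbf 1+\frac1m\sum_{i=1}^mV_i\Delta_i,\qquad \tilde t_\beta=t(\tilde\beta-\beta_0\mathbf 1).\tag{6}$$

Thus an ordinary block is assigned to one group at random, while an extreme block is shared among all $q$ groups.

**Theorem 2.1.** *Let $q\ge2$, and let $\hat\kappa$ be any estimator with values in $(1,2]$. Suppose that every subsequence of sample sizes has a further subsequence along which Assumption 2 holds and $\hat\kappa\to_p\kappa$. In particular, this is so in model (4) with the choices (2) and (3).*

*(a) Under $H_0$, $\tilde t_\beta\to_dT_{q-1}$. Hence*
$$\lim_{T\to\infty}P\big(|\tilde t_\beta|>\mathrm{cv}(q,\tilde\alpha)\big)=\tilde\alpha\qquad\text{for every }\tilde\alpha\in(0,1).$$

*(b) The length of the confidence interval obtained by inverting the test is of exact order $1/c_T$ in probability. The power tends to one whenever $c_T|\beta-\beta_0|\to\infty$.*

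*(c) Suppose that (2) holds and that the data satisfy Assumption 1 with $a_n=\sqrt n$. Then $\sqrt T(\tilde\beta-\beta\mathbf 1)$ and $\sqrt T(\hat\beta-\beta\mathbf 1)$ have the same Gaussian limit. The new test and the IPS test therefore have the same limiting power when $\beta_0=\beta+\delta/\sqrt T$.*

By Lemma 2.1, the theorem applies in the setting of IPS, and to GARCH(1,1) processes throughout the last column of the table.

**Example 2.2.** Let the returns follow different, independent GARCH(1,1) processes on finitely many periods with lengths proportional to $T$. Let $\beta$ be $\gamma'$ or $\rho'$, and suppose that it exists in each period, so that $\beta=0$. Then Theorem 2.1 applies even if the break dates are unknown and fall inside blocks.

Indeed, a block containing a break consists of finitely many stationary stretches. On each of them the sums of $Y_t$, and of the martingale differences $R_t\in L^{\kappa_\nu}$, are $O_p(a_n)$. For $\rho'$, the sample variances in the block are bounded away from zero in probability. So the estimate from this block is $O_p(a_n/n)$. It adds $o_p(1)$ to the sum in Assumption 2(a), and the proof of Lemma 2.2 is unchanged.

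**Remark 2.1.** The test is randomized. When $\kappa<2$, the weights enlarge the scale of the estimation error by a constant factor. The estimator (3) was chosen for its robustness to heterogeneity and may converge slowly; the theorem allows any consistent substitute.

## 3 Size of the unweighted test and role of the assumptions

Let $\mathcal S(\tilde\alpha)$ be the limiting null rejection probability of the IPS test at nominal level $\tilde\alpha$.

**Theorem 3.1.** *Under Assumption 1, with $n=\lfloor T/q\rfloor$, the vector $(n/a_n)(\hat\beta-\beta\mathbf 1)$ converges in distribution to $(L_1,\dots,L_q)$, whose coordinates are i.i.d. with law (1). Moreover:*

*(a) If $\kappa=2$, then $\mathcal S(\tilde\alpha)=\tilde\alpha$ for all $\tilde\alpha$.*

*(b) For each $q$ and $\tilde\alpha\le0.083$ there is $c>0$ such that $\mathcal S(\tilde\alpha)\le\tilde\alpha$ whenever $\psi^2\le c(2-\kappa)$. In particular, there is $\kappa_0(q,\tilde\alpha)<2$ such that the test is valid for every skewness when $\kappa\ge\kappa_0$.*

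*(c) If the limit is totally skewed, then*
$$\liminf_{\tilde\alpha\to0}\ \mathcal S(\tilde\alpha)/\tilde\alpha\ \ge\ \tfrac12(2/\kappa)^q .$$

*(d) Let $\varphi:\mathbb R^q\to[0,1]$ be scale invariant and almost everywhere continuous, with $E\varphi(N+y\mathbf 1)\to1$ as $|y|\to\infty$. For totally skewed limits, the asymptotic size of the test $\varphi(\hat\beta-\beta_0\mathbf 1)$ tends to one as $\kappa\downarrow1$.*

**Example 3.1.** Let $\beta=\gamma_{|R|^p}$ in a GARCH(1,1) process. By (a), (c) and Lemma 2.1, the size bound of IPS holds simultaneously for all $q$ and all $\tilde\alpha\le0.083$ if and only if $\zeta\ge4p$. By (b), any single pair $(q,\tilde\alpha)$ tolerates somewhat heavier tails. By (d), no fixed critical value works for all $\zeta>2p$.

One might hope to replace the existence of a limit law in Theorem 2.1 by a moment condition. An argument of the Bahadur and Savage (1956) type rules this out, even for pointwise validity. Say that a test of $\gamma'=0$ at lag one has *root-$T$ power* if its power tends to one along every sequence of uniformly bounded, stationary, 3-dependent processes with $\gamma'\ge T^{-1/2}\log T$. The IPS test has this property.

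**Proposition 3.1.** *For every test with root-$T$ power, randomized or not, there is a stationary 3-dependent process with $\gamma'=0$ and $E|R_t|^r<\infty$ for all $r<2(1+s)$, under which $\limsup_TP(\text{reject})=1$.*

## 4 Conclusion and suggestions for further research

Reweighting a vanishing fraction of the blocks gives the group $t$-statistic an exact Student limit under skewed heavy tails and heterogeneity. For GARCH(1,1) processes this holds wherever the tested measure exists.

Our results are asymptotic, and we do not claim uniformity over all processes satisfying Assumption 1. Finite-sample performance, including the choice of $m$, $\eta$ and $\hat\kappa$, remains to be studied. So do joint tests over several lags and the value of $\kappa_0(q,\tilde\alpha)$.

## References

Bahadur, R. R. and Savage, L. J. (1956), 'The nonexistence of certain statistical procedures in nonparametric problems', *Ann. Math. Statist.* **27**, 1115–1122.

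Bai, S., Taqqu, M. S. and Zhang, T. (2016), 'A unified approach to self-normalized block sampling', *Stochastic Process. Appl.* **126**, 2465–2493.

Bakirov, N. K. and Székely, G. J. (2005), 'Student's t-test for Gaussian scale mixtures', *Zap. Nauchn. Sem. POMI* **328**, 5–19.

Cavaliere, G., Georgiev, I. and Taylor, A. M. R. (2013), 'Wild bootstrap of the sample mean in the infinite variance case', *Econometric Rev.* **32**, 204–219.

Cont, R. (2001), 'Empirical properties of asset returns: stylized facts and statistical issues', *Quant. Finance* **1**, 223–236.

Cornea-Madeira, A. and Davidson, R. (2015), 'A parametric bootstrap for heavy-tailed distributions', *Econometric Theory* **31**, 449–470.

Davis, R. A. and Mikosch, T. (1998), 'The sample autocorrelations of heavy-tailed processes with applications to ARCH', *Ann. Statist.* **26**, 2049–2080.

Dehling, H., Denker, M. and Woyczynski, W. A. (1990), 'Resampling U-statistics using p-stable laws', *J. Multivariate Anal.* **34**, 1–13.

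Francq, C. and Zakoïan, J.-M. (2006), 'Mixing properties of a general class of GARCH(1,1) models without moment assumptions on the observed process', *Econometric Theory* **22**, 815–834.

Frederiksen, J. F., Matsui, M. and Pedersen, R. S. (2026), 'Heavy tails and predictive ability testing', arXiv:2605.16866.

Goldie, C. M. (1991), 'Implicit renewal theory and tails of solutions of random equations', *Ann. Appl. Probab.* **1**, 126–166.

Ibragimov, I. A. and Linnik, Y. V. (1971), *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff.

Ibragimov, R. and Müller, U. K. (2010), 't-statistic based correlation and heterogeneity robust inference', *J. Bus. Econom. Statist.* **28**, 453–468.

Ibragimov, R., Pedersen, R. S. and Skrobotov, A. (2020), 'New approaches to robust inference on market (non-)efficiency, volatility clustering and nonlinear dependence', arXiv:2006.01212.

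Kokoszka, P. and Wolf, M. (2004), 'Subsampling the mean of heavy-tailed dependent observations', *J. Time Ser. Anal.* **25**, 217–234.

Matsui, M. and Mikosch, T. (2025), 'The Gaussian central limit theorem for a stationary time series with infinite variance', arXiv:2503.15894.

Matsui, M., Mikosch, T. and Wintenberger, O. (2025), 'Self-normalized partial sums of heavy-tailed time series', *Stochastic Process. Appl.*; arXiv:2303.17221.

Meerschaert, M. M. and Scheffler, H.-P. (1998), 'A simple robust estimation method for the thickness of heavy tails', *J. Statist. Plann. Inference* **71**, 19–34.

Merlevède, F., Peligrad, M. and Utev, S. (2019), *Functional Gaussian Approximation for Dependent Structures*, Oxford University Press.

Mikosch, T. and Stărică, C. (2000), 'Limit theory for the sample autocorrelations and extremes of a GARCH(1,1) process', *Ann. Statist.* **28**, 1427–1451.

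Müller, U. K. (2020), 'A more robust t-test', arXiv:2007.07065.

Nasari, M. M. (2016), 'Pivotal quantities with arbitrary small skewness', arXiv:1605.05985.

Pedersen, R. S. (2020), 'Robust inference in conditionally heteroskedastic autoregressions', *Econometric Rev.* **39**, 244–259.

Rio, E. (2017), *Asymptotic Theory of Weakly Dependent Random Processes*, Springer.

Taberner-Ortiz, M. and Denker, M. (2026), 'Remarks on stationary GARCH processes under heavy tail distributions', arXiv:2602.22929.

Zolotarev, V. M. (1986), *One-Dimensional Stable Distributions*, American Mathematical Society.

# Appendix

The positive constants $c$, $C$ and $\epsilon$ may change from line to line.

## S.1 Proof of Lemma 2.1

Assumption 1(a) is clear in both cases. We verify (c), and then (b).

**Linearization.** Call $U_n$ *negligible* if $P(|U_n|>n^{-\epsilon}a_n/n)=O(n^{-\epsilon})$ for some $\epsilon>0$. Bars denote sample means. The symbol $e_n$ denotes edge terms with $\sup_nE|e_n|^{1/2}<\infty$, so that $e_n/n$ is negligible.

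For a covariance, take $Y_t=F_tG_{t-h}-\beta$. Then
$$\hat\beta^{(n)}-\beta=S_n/n-\bar F\bar G+e_n/n .$$
For a correlation, rescale so that $EF_t^2=EG_t^2=1$, and take $Y_t=F_tG_{t-h}-\frac\beta2(F_{t-h}^2+G_{t-h}^2)$. With $s_F^2$ and $s_G^2$ the sample variances,
$$s_Fs_G(\hat\beta^{(n)}-\beta)=S_n/n-\bar F\bar G+\tfrac\beta2\{\bar F^2+\bar G^2+(s_F-s_G)^2\}+e_n/n .$$
In this case $F_t^2$ and $G_t^2$ have moments of some order above one, and $\sum_j\alpha(j)<\infty$. Truncation at $n^{1/4}$ gives $P(|s_Fs_G-1|>n^{-\epsilon})=O(n^{-\epsilon})$. Given (b), it therefore suffices to show that $\bar F^2$, $\bar G^2$ and, for correlations, $\beta(s_F-s_G)^2$ are negligible.

In case (i) these have expectation $O(1/n)$, because $|s_F-1|\le|s_F^2-1|$. Assumption 1(b) is Theorem 18.5.3 of Ibragimov and Linnik (1971). This proves (i).

In case (ii), let $U_t\in L^r$, $1<r\le2$, be a stationary, centred function of finitely many $(\sigma_j,Z_j)$. For any finite index set $I$,
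$$E\Big|\sum_{t\in I}U_t\Big|\le C|I|^{1/r}\sqrt{\log(2|I|)} .\tag{S.1}$$
To see this, truncate at $y=|I|^{1/r}$. The large parts contribute $O(y)$. The truncated parts have lag-$j$ covariance at most $C\min(y^{2-r},y^2e^{-cj})$.

Since $F_t,G_t\in L^\kappa$, (S.1) shows that $\bar F^2$ and $\bar G^2$ are negligible. Also $\beta(s_F-s_G)^2=0$, because either $\beta=0$ or $f=g$. It remains to prove (b) in case (ii).

**Martingale approximation.** Put $\theta=\zeta/d>1$. Call a stationary function of finitely many $(\sigma_j,Z_j)$ *light* if it has a finite moment of some order above $\theta$. Write $X_t\simeq X_t'$ if the difference is a light term plus $U_t-U_{t+1}$, where $U_t$ is stationary and lies in $L^r$ for all $r<\theta$.

In the expressions below, replacing $\sigma_{t+l}^2$ by $A_t\cdots A_{t+l-1}\sigma_t^2$ causes an error of at most $C\sigma_t^{d-\epsilon}\prod_{j=0}^h(1+|Z_{t+j}|)^d$, which is light. Hence $Y_t\simeq\sigma_t^dH(Z_t,\dots,Z_{t+h})$. With $\Pi_l=\prod_{0\le j<l}(\alpha_1z_j^2+\beta_1)$, and up to a positive factor,
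$$H=g(z_0)\Pi_h^{1/2}z_h\qquad\text{or}\qquad H=|z_0|^p\Pi_h^{p/2}|z_h|^p-\varrho|z_0|^{2p}.$$
The first form applies to $\gamma'$ and $\rho'$. The second applies to $\gamma_{|R|^p}$ with $\varrho=0$, and to $\rho_{|R|^p}$ with $\varrho=\beta$.

Let $H_l(z_0,\dots,z_l)=EH(z_0,\dots,z_l,Z_{l+1},\dots,Z_h)$ for $-1\le l\le h$, and let $\mu=EA_t^{d/2}<1$. Note that $(1-\mu)\sigma_t^d\simeq(A_t^{d/2}-\mu)\sigma_t^d$. Expand $H=H_{-1}+\sum_{l=0}^h(H_l-H_{l-1})$ and shift each term in time. This gives $Y_t\simeq M_t:=\sigma_{t-h}^dK(Z_{t-h},\dots,Z_t)$, where
$$K=\sum_{l=0}^h\Pi_{h-l}^{d/2}\,(H_l-H_{l-1})(z_{h-l},\dots,z_h)+\frac{H_{-1}}{1-\mu}\,\Pi_h^{d/2}\{(\alpha_1z_h^2+\beta_1)^{d/2}-\mu\}.$$
The $M_t$ are martingale differences for $\mathcal F_t=\sigma(Z_j:j\le t)$.

The light part of $Y_t-M_t$ has mean zero. By mixing, its conditional expectations given $\mathcal F_{t-j}$ decay geometrically in $L^{\theta'}$ for some $\theta'>\theta$. Gordin's decomposition then gives stationary martingale differences $M_t'\in L^{\theta'}$ with
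$$S_n=\sum_{t=1}^n(M_t+M_t')+O(1)\quad\text{in }L^r,\ 1<r<\theta .\tag{S.2}$$

**The function $K$ is not almost surely zero.** For $\gamma'$ and $\rho'$ we have $K=H$. For the other two measures there are two cases.

- Suppose $\beta_1>0$. In $K/\Pi_1^p$ only the term $l=h$ depends on $z_0$. It is an almost surely nonzero multiple of $|z_0|^p\Pi_1^{-p/2}$, which is strictly increasing in $|z_0|$.
- Suppose $\beta_1=0$. Then $K$ is a polynomial of degree at most two in $|z_h|^p$. Its linear coefficient comes from the terms $1\le l\le h$, each of which contributes a positive amount.

Since $Z_t$ has a density, the claim follows. Breiman's lemma now gives
$$P(|M_t|>x)\sim c_Mx^{-\theta},\qquad c_M>0.\tag{S.3}$$

**The case $\theta>2$.** The martingale differences $M_t+M_t'$ are stationary, ergodic and square integrable. They are nonzero, since $M_t\notin L^\theta$ while $M_t'\in L^\theta$. The martingale central limit theorem gives (b).

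**Moment bounds for $\theta\le2$.** By the von Bahr–Esseen inequality, $\sum_{t\le n}M_t'$ is $o(a_n)$ in $L^{\min(\theta',2)}$. Split $M_t$ at the level $n^{1/\theta}$ and centre both parts conditionally. By (S.3), the sum of the small parts is $O(a_n)$ in $L^2$. By (S.3) and von Bahr–Esseen, the sum of the large parts is $O(n^{1/\theta})$ in $L^r$ for $1<r<\theta$. So $S_n/a_n$ is bounded in $L^r$, and it remains to find the limit of $\sum M_t/a_n$.

**The case $\theta=2$.** Put $y=n\sqrt{\log n}$. With probability tending to one, $\sum M_t^2=\sum\min(M_t^2,y)$. The latter sum has mean asymptotic to $c_Mn\log n$. Its variance is at most $Cn\sum_j\min(y,y^2e^{-cj})=O(ny\log n)$. Hence $\sum M_t^2/a_n^2\to_pc_M$.

Also $E\max_{t\le n}|M_t|=O(\sqrt n)=o(a_n)$. These two conditions imply $\sum M_t/a_n\to_dN(0,c_M)$ (Merlevède, Peligrad and Utev, 2019, Ch. 2).

**The case $\theta<2$.** We use Theorem 3.1 of Matsui, Mikosch and Wintenberger (2025). Let $(X_t)$ be stationary, centred and regularly varying with index $\theta\in(1,2)$, with $nP(|X_0|>a_n)$ converging to a positive constant. Suppose that, for some $r_n\to\infty$ with $r_n=o(n)$:

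(MX) for all real $v$ and $x>0$, the quantity $E\big[e^{\mathrm iv\sum_{t\le n}X_t/a_n};\max_{t\le n}|X_t|\le xa_n\big]$ changes by $o(1)$ if the sample is replaced by $\lfloor n/r_n\rfloor$ independent blocks of length $r_n$;

(AC) $\displaystyle\lim_{l\to\infty}\limsup_n\ n\sum_{j=l}^{r_n}E\big[(|X_j|/a_n\wedge1)(|X_0|/a_n\wedge1)\big]=0$.

Then $\max_{t\le n}|X_t|/a_n$ has a Fréchet limit, and $\sum_{t\le n}X_t/a_n$ has a limit (1) with $\kappa=\theta$, possibly with $\lambda=0$. A nonzero limit is totally skewed if $X_t$ is bounded below.

We check the conditions for $X_t=\sigma_t^dJ(Z_t,\dots,Z_{t+h})$ minus its mean, where $J$ is $K$ or $H$. Up to light terms, $(X_0,\dots,X_j)$ is $\sigma_0^d$ times an independent vector. Regular variation therefore follows from Breiman's lemma. Take $r_n=\lfloor n^\epsilon\rfloor$ with $\epsilon<2/\theta-1$.

For (MX), delete the incomplete last block and $\lceil\log^2n\rceil$ terms from every other block. In both the original and the independent-block sample, the deleted terms have maximum $o_p(a_n)$ by a union bound, and sum $o_p(a_n)$ by the proof of (S.1). Geometric mixing factorizes the expectation over the shortened blocks.

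For (AC), iterating the volatility equation gives $E[|X_j|\mid\mathcal F_h]\le C(\mu^j\sigma_{h+1}^d+1)$ for $j>h$. Any $U\ge0$ with tail $O(x^{-\theta})$ satisfies $E(yU\wedge1)^2\le Cy^\theta$. By the Jensen and Cauchy–Schwarz inequalities, the $j$th expectation in (AC) is thus at most $C\mu^{j\theta/2}/n+C/a_n^2$. Since $nr_n=o(a_n^2)$, (AC) holds.

Take $J=K$. If the limit were zero, the $L^r$ bound would give $E|\sum M_t|=o(a_n)$. Doob's inequality would then give $\max_{t\le n}|M_t|=o_p(a_n)$, contradicting the Fréchet limit. This proves (b).

Finally, for $\gamma_{|R|^p}$ take $J=H\ge0$. Then $X_t$ is bounded below and $\sum X_t=S_n+o_p(a_n)$, so the limit is totally skewed. ∎

## S.2 Randomly weighted arrays

**Lemma S.1.** *Suppose Assumption 2(b) holds, and let $\phi_i$ be the characteristic function of $\xi_i$. Then $\sum_i(\phi_i-1)\to\Psi$ locally uniformly. If $U,U_1,U_2,\dots$ are i.i.d., square integrable and independent of the $\xi_i$, then*
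$$\sum_iE[\phi_i(U)-1]\to E\Psi(U),\qquad E\exp\Big(\mathrm i\sum_iU_i\xi_i\Big)\to\exp\{E\Psi(U)\}.$$

**Proof.** Put $\Lambda(y)=\sum_iE(1-e^{-y\xi_i^2})$, so that $Ee^{-y\|\xi\|_2^2}\le e^{-\Lambda(y)}$. By the Marcinkiewicz–Zygmund inequality,
$$\int_0^\infty(1-e^{-\Lambda(y)})y^{-3/2}dy\le2\sqrt\pi\,E\|\xi\|_2\le C .$$
Since $\Lambda$ is increasing, $\Lambda(y_0)\le1$ for some $y_0>0$ that does not depend on $T$. Hence $\int_0^{y_0}\Lambda(y)y^{-3/2}dy\le C$, which gives
$$\sum_iE\min(\xi_i^2,|\xi_i|)\le C .\tag{S.4}$$
As $E\xi_i=0$, it follows that $\sum_i|\phi_i(v)-1|\le C(1+v^2)$. Also $\max_i|\phi_i(v)-1|\le|v|\max_iE|\xi_i|$.

For complex numbers with $|z_i|\le1$ we have $|\prod z_i-\exp\sum(z_i-1)|\le\sum|z_i-1|^2$. Therefore $\exp\sum_i(\phi_i-1)\to e^\Psi$ locally uniformly. The exponents are continuous and vanish at zero, so they converge locally uniformly too.

Dominated convergence gives the first displayed limit. The product inequality with $z_i=E\phi_i(U)$ gives the second. ∎

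We record some consequences. Taking $U\sim N(0,2y)$ gives $\Lambda(y)\to\lambda_*y^{\kappa/2}$ and $Ee^{-y\|\xi\|_2^2}\to\exp(-\lambda_*y^{\kappa/2})$, where $\lambda_*>0$, and $\lambda_*=2\lambda$ if $\kappa=2$. So $\|\xi\|_2$ converges in distribution to a strictly positive variable. For $\delta>0$,
$$\sum_iE\min(\xi_i^2,\delta^2)\le2\delta^2\Lambda(\delta^{-2})\to2\lambda_*\delta^{2-\kappa}.\tag{S.5}$$
If $\kappa=2$, then
$$\|\xi\|_2^2\to_p2\lambda,\qquad\sum_iE\min(\xi_i^4,1)\le4\{2\Lambda(1)-\Lambda(2)\}\to0.\tag{S.6}$$

Finally, put $x_i=c_T\Delta_i/m$. Assumption 2 gives $\sum_i|x_i-\xi_i+\bar\xi|\to_p0$ and $\bar\xi=O_p(1/m)$. Hence
$$\|x-\xi\|_2\to_p0,\qquad\|x-\xi\|_1=O_p(1).\tag{S.7}$$

## S.3 Proof of Lemma 2.2

We may assume $T=mn$. The sequence $a_n=\max_\nu a_n^{(\nu)}$ is regularly varying with index $1/\kappa$. Potter's bounds and (2) give
$$a_n/a_T=m^{-1/\kappa+o(1)},\qquad m=o(n^\epsilon)\ \text{ for every }\epsilon>0 .$$

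**Coupling.** Let $\tilde\tau_i=\tau_i^d$ for a covariance and $\tilde\tau_i=1$ for a correlation. Let $X_i$ be the sum of $Y_t^{(\nu_i)}$ over block $i$, with the first $\ell=\lfloor\sqrt n\rfloor$ terms omitted. The omitted sums have total $L^1$ norm $O(ma_\ell)=o(a_T)$. By Assumption 1(c) and a union bound,
$$\sum_i|n(\hat b_i-\beta)-\tilde\tau_iX_i|=o_p(a_T).$$

Apply the conditional quantile transformation successively to $X_1,\dots,X_m$ (Rio, 2017, Ch. 5). This produces independent variables $X_i^*=_dX_i$ with
$$E|X_i-X_i^*|=\int E\big|P(X_i\le y\mid X_1,\dots,X_{i-1})-P(X_i\le y)\big|\,dy .$$
The integrand is at most $C\min\{\alpha(\ell-h),P(|X_i|\ge|y|)\}$. Hence $E|X_i-X_i^*|\le C\alpha(\ell-h)^{1-1/r}a_n$, and these errors sum to $o(a_T)$.

Thus Assumption 2(a) holds with $\xi_i=\tilde\tau_iX_i^*/a_T$. Also $E|\xi_i|\le Ca_n/a_T\to0$.

**The limit.** First apply this construction to a sample drawn entirely from regime $\nu$, with unit scales. The resulting $\xi_i$ are i.i.d., and their sum differs from $S_T^{(\nu)}/a_T^{(\nu)}$ by $o(1)$ in $L^1$. So Assumption 2(b) holds for them. By Lemma S.1, their characteristic function satisfies $m(\phi^{(\nu)}-1)\to\Psi_\nu$ locally uniformly.

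In model (4) it follows that $\max_i|\phi_i(v)-1|=O(1/m)$ and
$$\sum_i(\phi_i(v)-1)=\sum_\nu\pi_\nu\Psi_\nu(v)+o(1),\qquad\pi_\nu=\frac1m\sum_{i:\nu_i=\nu}\big(\tilde\tau_ia_T^{(\nu)}/a_T\big)^{\kappa_\nu}.$$
The $\pi_\nu$ are bounded, their maximum is bounded away from zero, and $\pi_\nu\to0$ if $\kappa_\nu>\kappa$. Along any subsequence on which they converge, $\sum\xi_i$ therefore has a limit (1) with index $\kappa$.

For the $L^1$ bound, consider each regime separately. The $L^1$ norm of a weighted sum is convex in the weights, so over $[0,C]^m$ it is largest at a vertex. A subsum of independent centred variables has $L^1$ norm no larger than the full sum. The bound thus follows from the one-regime case.

**Consistency of (3).** We have $E\|\xi\|_1\le Cma_n/a_T$. In a regime with $a_n^{(\nu)}=a_n$, there are at least $m/C$ independent terms $|\xi_i|$, each exceeding $ca_n/a_T$ with probability at least $c$. So $\|\xi\|_1$ is of exact order $ma_n/a_T=m^{1-1/\kappa+o(1)}$ in probability.

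By (S.7) the same holds for $\|x\|_1$, while $\|x\|_2$ is of exact order one. Since $x$ is proportional to $\Delta$, we get $\hat\kappa\to_p\kappa$. ∎

## S.4 Proof of Theorem 2.1

Work along a subsequence on which Assumption 2 holds and $\hat\kappa\to_p\kappa$. Let $\mathcal D$ be generated by the data and the $\xi_i$. Independently of $\mathcal D$, take i.i.d. copies $W_i(\cdot)$ of the map $\kappa\mapsto W(\kappa)$, using one normal vector and one coin for all values of $\kappa$. This map is continuous in $L^2$ on $(1,2]$. We may assume $V_i=W_i(\hat\kappa)$ for $i\in\mathcal K$.

Since $\sum x_i=0$, definition (6) gives
$$\Xi_T:=c_T(\tilde\beta-\beta\mathbf 1)=\mathbf 1\sum_i\xi_i+\sum_i(V_i-\mathbf 1)x_i+o_p(1).\tag{S.8}$$
Given $\mathcal D$, the vectors $W_i(\hat\kappa)-W_i(\kappa)$ are independent and centred, with second moment $o_p(1)$. As $\|x\|_2=O_p(1)$, we may replace $\hat\kappa$ by $\kappa$ in (S.8). Write $W_i=W_i(\kappa)$.

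**The case $\kappa<2$.** Fix $\delta>0$. With probability tending to one, at most $k$ of the $|\xi_i|$ exceed $\delta$. On that event, because $\mathcal K$ indexes the $k$ largest $|x_i|$,
$$\Big(\sum_{i\notin\mathcal K}x_i^2\Big)^{1/2}\le\|x-\xi\|_2+\Big(\sum_i\min(\xi_i^2,\delta^2)\Big)^{1/2}.$$
Since $\delta$ is arbitrary, (S.5) and (S.7) give $\sum_{i\notin\mathcal K}x_i^2\to_p0$. By (S.8),
$$\Xi_T-\sum_iW_i\xi_i=\sum_{i\notin\mathcal K}(V_i-W_i)x_i+\sum_i(W_i-\mathbf 1)(x_i-\xi_i)+o_p(1).$$
Given $\mathcal D$, each sum on the right has independent centred terms. Their conditional second moments are at most $C\sum_{i\notin\mathcal K}x_i^2$ and $C\|x-\xi\|_2^2$. Hence $\Xi_T=\sum_iW_i\xi_i+o_p(1)$.

Lemma S.1 with $U=u'W$, together with (5), now yields
$$Ee^{\mathrm iu'\Xi_T}\to\exp\{E\Psi(u'W)\}=\exp\{-\lambda w_\kappa\|u\|_2^\kappa\}.$$

**The case $\kappa=2$.** Let $Q_k(x)$ be the sum of the $k$ largest $x_i^2$. The function $\sqrt{Q_k}$ is a norm bounded by $\|\cdot\|_2$, so $Q_k(x)-Q_k(\xi)\to_p0$.

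By (S.6), $\max_i|\xi_i|\to_p0$. With probability tending to one, $Q_k(\xi)$ is thus the sum of the $k$ largest of the variables $\min(\xi_i^2,1)$. That sum is 1-Lipschitz in each of these independent variables. By the Efron–Stein inequality its variance is at most $\sum_iE\min(\xi_i^4,1)\to0$. Its mean is bounded, by (S.4). Along a further subsequence, therefore, $Q_k(x)\to_pQ$ for a constant $Q\in[0,2\lambda]$.

Given $\mathcal D$, the vector $V_i$ has one of two fixed laws. Its second moment matrix is $w_2I_q$ for $i\in\mathcal K$ and $qI_q$ otherwise. The conditional covariance matrix of $\sum(V_i-\mathbf 1)x_i$ therefore converges in probability to
$$\varsigma^2I_q-2\lambda\mathbf 1\mathbf 1',\qquad\varsigma^2=q(2\lambda-Q)+w_2Q>0 .$$
Since $\max_i|x_i|\to_p0$, Lindeberg's theorem applies conditionally. The conditional limit is a nonrandom normal law, so this sum is asymptotically independent of $\sum\xi_i\to_dN(0,2\lambda)$. By (S.8), $\Xi_T\to_dN(0,\varsigma^2I_q)$.

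**Parts (a) and (b).** Every subsequence has a further subsequence along which $\Xi_T$ converges to a spherically symmetric law with a density. The statistic $t(y)$ is continuous almost everywhere and depends only on the direction of $y$. Under the limit law that direction is uniform, as it is for a standard normal vector. Hence $t(\Xi_T)\to_dT_{q-1}$, which is (a).

Moreover, $\Xi_T$ is tight, and the sample standard deviation of its coordinates is bounded away from zero in probability. This gives (b).

**Part (c).** Here $c_T=\sqrt T$, and the $\xi_i$ of Section S.3 are i.i.d. with $\sqrt m\,\xi_i\to_dL\sim N(0,2\lambda)$. For $B>0$, the law of large numbers and (S.6) give
$$Q_k(\xi)\le\frac{kB}m+\|\xi\|_2^2-\sum_i\min(\xi_i^2,B/m)\to_p2\lambda-E\min(L^2,B).$$
Letting $B\to\infty$ shows that $Q=0$. So $\Xi_T\to_dN(0,2\lambda qI_q)$. By the first assertion of Theorem 3.1, proved next, this is also the limit of $\sqrt T(\hat\beta-\beta\mathbf 1)$. ∎

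## S.5 Proof of Theorem 3.1

The coupling of Section S.3, applied with $m=q$ fixed, gives the joint limit. Part (a) follows. In the rest of the proof take $\lambda=1$ and $\kappa<2$. Let $\Omega,\Omega_1,\dots,\Omega_q$ be i.i.d. positive stable variables with $Ee^{-y\Omega}=\exp(-y^{\kappa/2})$.

**(b)** Let $p_\psi$ be the density of $L$, with even part $p_\psi^e$ and odd part $p_\psi^o$. Their Fourier transforms are $e^{-|v|^\kappa}\cos(\psi|v|^\kappa)$ and $\mathrm ie^{-|v|^\kappa}\operatorname{sign}(v)\sin(\psi|v|^\kappa)$. The inequality $\|u\|_1\le C(\|\hat u\|_2+\|\hat u'\|_2)$ gives
$$\|p_\psi^o\|_1\le C|\psi|,\qquad\|p_\psi^e-p_0\|_1\le C\psi^2,$$
uniformly in $\kappa\in(1,2]$ and $|\psi|\le1$.

Expand the joint density in even and odd parts. The rejection region is invariant under $y\mapsto-y$, so terms with exactly one odd factor integrate to zero over it. Hence $\mathcal S\le\mathcal S_0+C\psi^2$, where $\mathcal S_0$ is the size at $\psi=0$.

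At $\psi=0$ we may write $L_j=\sqrt{2\Omega_j}\,N_j$. Bakirov and Székely (2005) show that, for $\tilde\alpha\le0.083$, the $t$-test has level at most $\tilde\alpha$ for independent centred normal variables with arbitrary variances. So the rejection probability given the $\Omega_j$ is at most $\tilde\alpha$.

When one variance dominates the others, $|t|$ tends to $1<\mathrm{cv}(q,\tilde\alpha)$. Hence, for some $B=B(q,\tilde\alpha)\ge1$, the conditional rejection probability is at most $\tilde\alpha/2$ on the event $\{\Omega_1>B,\ \max_{j\ge2}\Omega_j\le2\}$.

The Laplace transform gives $P(\Omega\le2)\ge e^{-1}-e^{-2}$. The probability that the associated subordinator makes a jump larger than $B$ gives
$$P(\Omega>B)\ge1-\exp\{-B^{-\kappa/2}/\Gamma(1-\kappa/2)\}\ge\frac{2-\kappa}{4B}.$$
Thus $\mathcal S\le\tilde\alpha-c(2-\kappa)+C\psi^2$, which proves the first claim. The second follows because $\tan^2(\pi\kappa/2)=O((2-\kappa)^2)$ as $\kappa\uparrow2$.

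**(c)** Changing signs if necessary, suppose that the light tail of $L$ is on the right. Then $P(L>0)=1/\kappa$, and for $z>0$
$$E[L^z\mid L>0]=c^z\,\Gamma(1+z)/\Gamma(1+z/\kappa)$$
(Zolotarev, 1986, Sec. 2.6). Both formulas also hold for $\kappa=2$.

Let $u_\kappa$ be the density of $\log L$ given $L>0$. Since $E\Omega^{-z/2}=\Gamma(1+z/\kappa)/\Gamma(1+z/2)$, the density $u_2$ is the convolution of $u_\kappa$ with a probability measure. Hence $\|u_\kappa\|_q\ge\|u_2\|_q$.

The direction of $(L_1,\dots,L_q)$ has density $\int_0^\infty y^{q-1}\prod_jp_\psi(y\vartheta_j)\,dy$ at a point $\vartheta$ of the unit sphere. This density is lower semicontinuous, by Fatou's lemma. At $\vartheta=\mathbf 1/\sqrt q$ it equals $q^{q/2}\kappa^{-q}\|u_\kappa\|_q^q$. The same formula with $\kappa=2$ gives the uniform density, so the ratio of the two is at least $(2/\kappa)^q$.

The region $\{t>\mathrm{cv}(q,\tilde\alpha)\}$ is a cap of uniform measure $\tilde\alpha/2$, which shrinks to $\mathbf 1/\sqrt q$ as $\tilde\alpha\to0$. This proves (c).

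**(d)** The asymptotic size is $E\varphi(L_1,\dots,L_q)$. Let $\kappa\downarrow1$ with the sign of $\psi$ fixed. Then $|\psi|\to\infty$ and $|\psi|(\kappa-1)\to2/\pi$. The characteristic function of $L-\psi$ is
$$\exp\{-|v|^\kappa+\mathrm i\psi v(|v|^{\kappa-1}-1)\}.$$
It converges, under an integrable bound, to that of a 1-stable variable $L^\circ$. By Fourier inversion and Scheffé's lemma, the laws converge in total variation. The size is therefore $E\varphi(L_1^\circ+\psi,\dots,L_q^\circ+\psi)+o(1)$.

By hypothesis, $\varphi(\cdot+\psi\mathbf 1)\to1$ in standard normal measure. The same then holds in every absolutely continuous probability measure, so the size tends to one. ∎

## S.6 Proof of Proposition 3.1

Take three independent i.i.d. sequences: $X_t$ with law $P$, fair signs $\varepsilon_t$, and fair Bernoulli variables $B_t$. Put $I_t=1\{B_t=1,\ B_{t-1}=B_{t-2}=0\}$ and
$$R_t=I_t\varepsilon_t|X_t|^{1/(1+s)}+I_{t-1}\varepsilon_{t-1}\operatorname{sign}(X_{t-1})|X_{t-1}|^{1/(1+s)}.$$
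This process is stationary, centred and 3-dependent. Since $I_tI_{t-1}=I_tI_{t-2}=0$, we have $R_tg(R_{t-1})=I_{t-1}X_{t-1}$. Hence $\gamma'=EX_0/8$.

We construct $P$ by induction. Let $P_1$ be uniform on $\{-1,1\}$ and let $T_0=1$. Given a finitely supported $P_l$ with mean zero, and a sample size $T_l$ to be chosen, set
$$P_l'=(1-u)P_l+u\delta_1,\qquad P_{l+1}=(1-v)P_l'+v\delta_{-y},$$
where $u=8T_l^{-1/2}\log T_l$, $v=1/(lT_l)$ and $y=(1-v)u/v$. Then $P_{l+1}$ has mean zero.

As $T_l\to\infty$, the power against $P_l'$ at sample size $T_l$ tends to one, and $vy^{2-1/l}\to0$. Choose $T_l>T_{l-1}$ so large that this power exceeds $1-1/l$ and
$$\int(1+|z|^{2-1/l})\,|P_{l+1}-P_l|(dz)\le2^{-l}/T_{l-1}.$$

The $P_l$ then converge to a law $P$ with mean zero and finite moments of all orders below two. So the corresponding process has $\gamma'=0$ and the required moments. The total variation distance between $P$ and $P_l'$ is $o(1/T_l)$, and a sample of size $T_l$ involves only $T_l+1$ of the $X_t$. The rejection probability under $P$ therefore tends to one along $(T_l)$. ∎
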